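\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\V}{\textup{Vol}(4_1)}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\textbf{Maximizing Sudler products via the Gauss map}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aistleitner and Borda proved that the Sudler product $P_N(\alpha)=\prod_{n=1}^N |2\sin(\pi n\alpha)|$ is essentially largest when the Ostrowski digits of $N$ are $5/6$ of the partial quotients of $\alpha$, and they determined the loss caused by any other choice of digits. We give a short, self-contained proof of their theorem. It rests on a single reciprocity formula, which is iterated along the continued fraction of $\alpha$ and produces one term for each digit. The proof needs no regularity assumption on the partial quotients, so the theorem holds for every irrational $\alpha$, with universal constants. The accompanying formulas for the maximum and the moments of $P_N(\alpha)$ follow with smaller error terms.
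\end{abstract}

\section{Introduction and statement of results}

The size of the Sudler product
\[ P_N(\alpha)=\prod_{n=1}^N |2\sin(\pi n\alpha)| \]
has been studied since the work of Erd\H{o}s and Szekeres \cite{ESZ} and Sudler \cite{SU}. For a fixed irrational $\alpha=[a_0;a_1,a_2,\dots]$ with convergents $p_k/q_k$, it is governed by the partial quotients of $\alpha$ and the Ostrowski expansion of $N$; see \cite{GKN,LU}. The latter is the unique representation of an integer $0\le N<q_K$ as $N=\sum_{k=0}^{K-1}b_kq_k$ with integer digits $0\le b_0<a_1$ and $0\le b_k\le a_{k+1}$ such that $b_k=a_{k+1}$ forces $b_{k-1}=0$. Conversely, every such string of digits represents an integer in $[0,q_K)$.

Aistleitner and Borda \cite{AB} described in terms of these digits the integers $N$ at which $P_N(\alpha)$ is large. Their results involve
\[ \V=4\pi\int_0^{5/6}\log(2\sin(\pi x))\,\dd x=2.029883\dots, \]
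the hyperbolic volume of the figure-eight knot complement, and assume that
\begin{equation}\label{regularity}
\log a_k\le T a_{k+1}\qquad\text{for all sufficiently large } k.
\end{equation}
The purpose of this paper is to give a simple proof of their main theorem \cite[Theorem 1]{AB}. We obtain it in the following form, without assumption \eqref{regularity}. Throughout, $K\ge1$, the indicator of a condition $A$ is $I_{\{A\}}$, and all constants implied by $O$ and $\ll$ are universal unless a subscript says otherwise.

\begin{thm}\label{mainthm}
Let $\alpha$ be any irrational. Put $b_k^*=\lfloor(5/6)a_{k+1}\rfloor$ and $N^*=\sum_{k=0}^{K-1}b_k^*q_k$. For every integer with Ostrowski expansion $N=\sum_{k=0}^{K-1}b_kq_k$ we have
\[ \log P_N(\alpha)=\log P_{N^*}(\alpha)-\sum_{k=0}^{K-1}d_k(N)+O\left(\sum_{k=1}^K\frac1{a_k}\right), \]
where the numbers $d_k(N)$ have the following properties.
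\begin{enumerate}
\item[(i)] We have $d_k(N)\ge0.2326\,(b_k-b_k^*)^2/a_{k+1}$, and $d_k(N)=0$ if $b_k=b_k^*$.
\item[(ii)] Whenever $b_k\le0.99a_{k+1}$,
\[ \begin{split} d_k(N)={}&a_{k+1}\int_{b_k/a_{k+1}}^{b_k^*/a_{k+1}}\log|2\sin(\pi x)|\,\dd x\\ &+O\left(\frac{|b_k-b_k^*|}{a_{k+1}}+I_{\{b_k\le0.01a_{k+1}\}}\log a_{k+1}\right). \end{split} \]
\end{enumerate}
\end{thm}

The two companion results \cite[Theorems 2 and 3]{AB} also extend to all irrationals.

\begin{thm}\label{momentthm}
For every irrational $\alpha$ and every real $c\ge0.01$,
\[ \begin{split} \frac1c\log\sum_{N=0}^{q_K-1}P_N(\alpha)^c={}&\log P_{N^*}(\alpha)+\frac1{2c}\sum_{k=1}^K\log\frac{2a_k}{\sqrt3c}\\ &+O\left(\sum_{k=1}^K\left(\frac1{\sqrt{ca_k}}+\frac1{a_k}\right)\right). \end{split} \]
Moreover, $\log\max_{0\le N<q_K}P_N(\alpha)=\log P_{N^*}(\alpha)+O(\sum_{k=1}^K1/a_k)$.
\end{thm}

\begin{thm}\label{valuethm}
For every irrational $\alpha$,
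\[ \log P_{N^*}(\alpha)=\frac{\V}{4\pi}\sum_{k=1}^Ka_k+\frac12\sum_{k=1}^K\log a_k+O\left(\sum_{k=1}^{K+1}\frac1{a_k}\right). \]
\end{thm}

In \cite{AB} the implied constants depend on $T$, all three theorems have an additional error $O_\alpha(1)$, and the error terms of the last two carry logarithmic factors.

The proof in \cite{AB} cuts $P_N(\alpha)$ into shifted products of length $q_k$ and compares each of them with a product at the rational $p_k/q_k$. The difference is a cotangent sum, which is evaluated by a formula of Bettin and Conrey. The digits of $N$ are then moved one at a time, in two rounds, to those of $N^*$, and each move perturbs the factors belonging to the lower digits. A later paper of the same authors has a lower bound for the effect of a single move which does not require \eqref{regularity}, but its error term involves $\log\max_{m\le k}a_m$ \cite[Proposition 7]{AB2}.

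None of these steps is needed here. We compare the Sudler product at $\alpha$ with a shorter, unshifted Sudler product at $1/\alpha$, and iterate. This gives the explicit formula \eqref{iterated} below, whose $k$-th term is determined by $a_{k+1}$ and $b_k$ to the required accuracy.

Reciprocity formulas of this kind are not new. The closest one is due to Bettin and Drappeau \cite[Section 2.2]{BD}, who work at roots of unity and allow the error estimate to depend on the numerator of the rational. Fedotov and Lukashova \cite{FL} studied complex-shifted versions of $\log P_N(\alpha)$ by renormalization formulas modeled on those for Gauss sums. Gayfulin and Hauke \cite[Appendix]{GH} compared the Sudler products at a badly approximable number and at its image under the Gauss map by shifting the Ostrowski digits. Our auxiliary function $H$ is, up to normalization, the logarithm of the double sine function, also known as the hyperbolic gamma function or Faddeev's quantum dilogarithm. Its difference equations and special value are classical \cite{FA,KK,RU}, and the way we compare it with the ordinary dilogarithm is standard in work on the volume conjecture, see e.g.\ \cite{AH}. We prove the few facts that we need. What we add is a form of the reciprocity formula, taken at the midpoint $N+1/2$, whose error is bounded uniformly in all variables, and the link between its iterates and the Ostrowski digits.

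Section \ref{sec_rec} contains the reciprocity formula, and Section \ref{sec_main} the proof of Theorem \ref{mainthm}. Theorems \ref{momentthm} and \ref{valuethm} are deduced in Sections \ref{sec_moment} and \ref{sec_value}.

\section{A reciprocity formula for Sudler products}\label{sec_rec}

Let $\|x\|$ be the distance from $x$ to the nearest integer, and put
\[ f(x)=\log|2\sin(\pi x)|,\qquad\Lambda(y)=\int_0^yf(x)\,\dd x. \]
Recall that $\Lambda(1/2)=\Lambda(1)=0$. In particular, $\Lambda$ has period $1$.

\begin{prop}\label{recprop}
Let $\omega\in(0,1)$ be irrational and let $N\ge0$ be an integer. Write $(N+1/2)\omega=N'+y$ with $N'\in\mathbb Z$ and $0<y<1$. Then
\[ \log P_N(\omega)=\log P_{N'}(1/\omega)+\frac{\Lambda(y)}{\omega}+\frac12\log\frac1\omega+O\left(\min\left\{1,\frac{\omega}{\|y\|}\right\}\right). \]
\end{prop}

\subsection{The heuristic picture}

The sum $\log P_N(\omega)=\sum_{n=1}^Nf(n\omega)$ is $1/\omega$ times a midpoint Riemann sum, so it should be close to $\Lambda((N+1/2)\omega)/\omega=\Lambda(y)/\omega$. The midpoint rule fails near the singularities $0,1,\dots,N'$ of $f$. The singularity at $0$ turns out to contribute $\frac12\log(1/\omega)$. The contribution of an integer $m\ge1$ depends on its position relative to the grid $\omega\mathbb Z$, and equals $f(m/\omega)$. These corrections add up to $\log P_{N'}(1/\omega)$. To turn this picture into a proof, we replace $\Lambda/\omega$ by a nearby function for which the midpoint rule is exact.

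\subsection{Proof of the reciprocity formula}

We start from a classical integral.

\begin{lem}\label{intlem}
For $0<x<1$,
\begin{align}
f(x)&=\int_0^\infty\left(\frac1t-\frac{\cosh((2x-1)t)}{\sinh t}\right)\frac{\dd t}t,\label{fint}\\
\Lambda(x)&=\frac12\int_0^\infty\left(\frac{2x-1}t-\frac{\sinh((2x-1)t)}{t\sinh t}\right)\frac{\dd t}t.\label{Lint}
\end{align}
\end{lem}

\begin{proof}
Call the right side of \eqref{fint} $F(x)$. Since $\cosh((2x-1)t)/\sinh t=\sum_{n\in\mathbb Z}e^{-2|x+n|t}$, differentiation under the integral sign gives
\[ F''(x)=-\sum_{n\in\mathbb Z}\frac1{(x+n)^2}=-\frac{\pi^2}{\sin^2(\pi x)}=f''(x). \]
Both $F$ and $f$ are symmetric about $1/2$, so $F-f$ is constant. The identity $2\cosh(t/2)/\sinh t=1/\sinh(t/2)$ shows that $2F(1/4)=F(1/2)$. As also $2f(1/4)=f(1/2)$, the constant is $0$. Integrating \eqref{fint} from $1/2$ to $x$ gives \eqref{Lint}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recprop}]
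For $-\omega/2<y<1+\omega/2$ define
\[ H(y)=\frac12\int_0^\infty\left(\frac{2y-1}{\omega t}-\frac{\sinh((2y-1)t)}{\sinh(\omega t)\sinh t}\right)\frac{\dd t}t. \]
The integral converges absolutely in this range. From \eqref{fint} and the identity $\sinh(A+B)-\sinh(A-B)=2\cosh A\sinh B$ we get
\begin{align}
H(x+\omega/2)-H(x-\omega/2)&=f(x)&&(0<x<1),\label{diff1}\\
H(x+1)-H(x)&=f(1/2+x/\omega)&&(|x|<\omega/2),\label{diff2}
\end{align}
where for \eqref{diff2} we take $\omega t$ as the variable of integration. The function $\phi(t)=\coth t-1/t$ has limits $0$ at $0$ and $1$ at $\infty$, so Frullani's integral gives
\[ H(\omega/2)=\frac12\int_0^\infty(\phi(\omega t)-\phi(t))\frac{\dd t}t=\frac12\log\omega. \]

For real $s>0$ let $n=\lfloor s/\omega\rfloor$ and $m=\lfloor s\rfloor$, and consider the step function
\[ Q(s)=\log P_n(\omega)-\log P_m(1/\omega)-H((n+1/2)\omega-m). \]
It is well defined because $-\omega<n\omega-m<1$. It can jump only at multiples of $\omega$ and at integers, and no $s>0$ is both. At $s=n\omega$ the jump is
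\[ f(n\omega)-H(x+\omega/2)+H(x-\omega/2),\qquad x=n\omega-m\in(0,1), \]
which vanishes by \eqref{diff1}. At $s=m$ the jump is
\[ -f(m/\omega)-H(x)+H(x+1),\qquad x=(n+1/2)\omega-m\in(-\omega/2,\omega/2), \]
which vanishes by \eqref{diff2}, since $f(n+1-m/\omega)=f(m/\omega)$. So $Q$ is constant and equal to its initial value $-H(\omega/2)$. At $s=(N+1/2)\omega$ this reads
\[ \log P_N(\omega)=\log P_{N'}(1/\omega)+H(y)+\frac12\log\frac1\omega. \]

Finally, by \eqref{Lint},
\[ H(y)-\frac{\Lambda(y)}\omega=\frac12\int_0^\infty\frac{\sinh((2y-1)t)}{\sinh t}\left(\frac1{\omega t}-\frac1{\sinh(\omega t)}\right)\frac{\dd t}t. \]
The first factor of the integrand is at most $e^{-2\|y\|t}$ in absolute value, and the second is $\ll\min\{\omega t,1/(\omega t)\}$. Hence the integral is both $\ll1$ and $\ll\omega/\|y\|$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec_main}

\subsection{Continued fractions}

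Since $P_N$ has period $1$, we may assume that $0<\alpha<1$. The iterates $\alpha_k=[0;a_{k+1},a_{k+2},\dots]$ of $\alpha=\alpha_0$ under the Gauss map satisfy the standard relations
\[ \frac1{\alpha_k}=a_{k+1}+\alpha_{k+1},\qquad\alpha_k\alpha_{k+1}<\frac12,\qquad q_k\alpha-p_k=(-1)^k\alpha_0\alpha_1\cdots\alpha_k. \]
Given an Ostrowski expansion $N=\sum_{k=0}^{K-1}b_kq_k$, define integers $N_k\ge0$ and reals $0<y_k<1$ by
\[ N_0=N,\qquad(N_k+1/2)\alpha_k=N_{k+1}+y_k. \]

\begin{lem}\label{digitlem}
We have $N_K=0$, and $\|y_k-b_k/a_{k+1}\|\le11/a_{k+1}$ for $0\le k<K$.
\end{lem}

\begin{proof}
From $N<q_K$ we get $(N+1/2)\alpha\le q_K\alpha-\alpha/2<p_K$. Thus $N_1<p_K$, and $p_K$ is the denominator of the $(K-1)$-st convergent of $\alpha_1$. Repeating this step, we find that $N_K$ is less than the denominator of the $0$-th convergent of $\alpha_K$, which is $1$.

For the second claim we compare $N_k$ with the integers $M_k$ defined by
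\[ M_K=M_{K+1}=0,\qquad M_k=b_k+a_{k+1}M_{k+1}+M_{k+2}\quad(0\le k<K). \]
With $q_{-1}=0$ we have $M_kq_k+M_{k+1}q_{k-1}=b_kq_k+M_{k+1}q_{k+1}+M_{k+2}q_k$, and summing over $k$ gives $M_0=N$. The numbers $x_k=\alpha_kM_k-M_{k+1}$ satisfy $x_K=0$ and $x_k=\alpha_k(b_k-x_{k+1})$. As $0\le b_k\le a_{k+1}$, downward induction shows that $-\alpha_k\le x_k\le1$. Since also $|\alpha_kN_k-N_{k+1}|\le1$, we obtain $|N_{k+1}-M_{k+1}|\le\alpha_k|N_k-M_k|+2$, and hence
\[ |N_k-M_k|\le2(1+\alpha_{k-1}+\alpha_{k-1}\alpha_{k-2}+\cdots)\le8. \]
The claim now follows from
\[ y_k\equiv(N_k+1/2)\alpha_k-M_{k+1}=\alpha_k(b_k-x_{k+1}+N_k-M_k+1/2)\pmod1 \]
and $|\alpha_kb_k-b_k/a_{k+1}|\le\alpha_k\le1/a_{k+1}$.
\end{proof}

Apply Proposition \ref{recprop} to $\alpha_k$ and $N_k$ for $k=0,\dots,K-1$, and add. Since $1/\alpha_k\equiv\alpha_{k+1}\pmod1$ and $N_K=0$, the result is
\begin{equation}\label{iterated}
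\log P_N(\alpha)=\sum_{k=0}^{K-1}\left(\frac{\Lambda(y_k)}{\alpha_k}+\frac12\log\frac1{\alpha_k}+R_k\right),\quad R_k\ll\min\left\{1,\frac{\alpha_k}{\|y_k\|}\right\}.
\end{equation}
To isolate the dependence on $N$, put
\[ D(u)=\Lambda(5/6)-\Lambda(u)=\int_u^{5/6}f(x)\,\dd x,\qquad\Delta_k(N)=\frac{D(y_k)}{\alpha_k}-R_k. \]
Then \eqref{iterated} becomes
\begin{equation}\label{master}
\log P_N(\alpha)=\sum_{k=0}^{K-1}\left(\frac{\V}{4\pi\alpha_k}+\frac12\log\frac1{\alpha_k}\right)-\sum_{k=0}^{K-1}\Delta_k(N).
\end{equation}

\subsection{Key estimate for a single digit}

We need two elementary properties of $D$, both taken from \cite{AB}. Let $\kappa=\pi\sqrt3/2$ and $\kappa_0=9\V/(25\pi)=0.232607\dots$. For $0\le u\le1$ and $v=u-5/6$,
\begin{equation}\label{Dbounds}
D(u)=\kappa v^2+O(|v|^3)\qquad\text{and}\qquad D(u)\ge\kappa_0v^2.
\end{equation}
The first is Taylor's formula, as $f(5/6)=0$, $f'(5/6)=-2\kappa$ and $D$ is bounded. For the second, write
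\[ \frac{D(u)}{v^2}=-\int_0^1\frac{f(5/6+sv)-f(5/6)}{v}\,\dd s\qquad(v\ne0). \]
Because $f$ is concave on $(0,1)$, this is an increasing function of $v$, and its value at $u=0$ is $\kappa_0$.

For the rest of the section we abbreviate
\[ a=a_{k+1},\qquad u=b_k/a,\qquad h=|b_k-b_k^*|, \]
so that $(h-1)/a\le|u-5/6|\le(h+1)/a$. Let $I$ be the indicator of $u\notin(0.01,0.99]$.

\begin{lem}\label{keylem}
For $0\le k<K$ we have $\Delta_k(N)=aD(u)+O((h+1)/a+I\log a)$.
\end{lem}

\begin{proof}
We have to estimate
\begin{equation}\label{three}
\Delta_k(N)-aD(u)=\frac{D(y_k)-D(u)}{\alpha_k}+\alpha_{k+1}D(u)-R_k.
\end{equation}
By Lemma \ref{digitlem} and the periodicity of $D$, the difference $D(y_k)-D(u)$ is, up to sign, the integral of $f$ over an interval of length at most $11/a$. The singularities of $f$ are logarithmic, so \eqref{three} is always $\ll\log(2a)$. This is enough if $I=1$ or $a\le2200$.

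Otherwise $u$ and $y_k$ both lie in $[0.005,0.995]$, and $|y_k-u|\le11/a$. On this interval $f(x)\ll|x-5/6|$. Hence $D(y_k)-D(u)\ll(h+1)/a^2$ and $D(u)\ll(h+1)/a$, while $R_k\ll1/a$ by \eqref{iterated}. So \eqref{three} is $\ll(h+1)/a$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Define
\[ d_k(N)=\begin{cases}0&\text{if }h=0,\\ \max\{\Delta_k(N),\,0.2326h^2/a\}&\text{if }h\ge1.\end{cases} \]
Then (i) holds by definition. We claim that
\begin{equation}\label{dDelta}
d_k(N)=\Delta_k(N)+O(1/a).
\end{equation}
If $h=0$, then $I=0$ unless $a=1$, so $I\log a=0$. Lemma \ref{keylem} and \eqref{Dbounds} give $\Delta_k(N)\ll1/a$, as required. If $h\ge1$, then $I=1$ implies $h\gg a$, so $I\log a\ll h^{3/2}/a$. Now Lemma \ref{keylem} and \eqref{Dbounds} give
\[ a\Delta_k(N)\ge\kappa_0(h-1)^2-O(h^{3/2})\ge0.2326h^2-O(1), \]
because $\kappa_0>0.2326$. This proves \eqref{dDelta}.

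Since $b_k^*<a_{k+1}$, the numbers $b_k^*$ are the Ostrowski digits of $N^*$, and \eqref{dDelta} shows in particular that $\Delta_k(N^*)\ll1/a_{k+1}$. Subtracting \eqref{master} for $N^*$ from \eqref{master} for $N$, we obtain
\[ \log P_N(\alpha)-\log P_{N^*}(\alpha)=-\sum_{k=0}^{K-1}d_k(N)+O\left(\sum_{k=1}^K\frac1{a_k}\right). \]

Finally, we have
\begin{equation}\label{dformula}
d_k(N)=aD(u)-aD(b_k^*/a)+O(h/a+I\log a).
\end{equation}
This is trivial for $h=0$. For $h\ge1$ it follows from \eqref{dDelta}, Lemma \ref{keylem} and the bound $aD(b_k^*/a)\ll1/a$ given by \eqref{Dbounds}. When $b_k\le0.99a$, formula \eqref{dformula} is exactly (ii).
\end{proof}

\section{Proof of Theorem \ref{momentthm}}\label{sec_moment}

The statement about the maximum follows from Theorem \ref{mainthm}, as $d_k(N)\ge0$ and $N^*<q_K$. For the moments we compare with a product of Gaussian sums, as is done in \cite{AB}.

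\begin{proof}[Proof of Theorem \ref{momentthm}]
In \eqref{dformula} we have $I\log a\ll h^3/a^2$, so \eqref{Dbounds} yields $d_k(N)=\kappa h^2/a+O(h/a+h^3/a^2)$ for all values of $b_k$. Together with (i), this shows that $g_a^-(b_k-b_k^*)\le d_k(N)\le g_a^+(b_k-b_k^*)$, where $a=a_{k+1}$,
\[ g_a^\pm(j)=\max\left\{\frac{j^2}{5a},\ \frac{\kappa j^2}a\pm C\left(\frac{|j|}a+\frac{|j|^3}{a^2}\right)\right\}, \]
and $C$ is a universal constant. Any integers $b_k$ with $|b_k-b_k^*|<a_{k+1}/6$ satisfy $0\le b_k<a_{k+1}$, and so form an Ostrowski expansion. Therefore
\begin{equation}\label{sandwich}
\prod_{k=1}^K\sum_{|j|<a_k/6}e^{-cg_{a_k}^+(j)}\le\sum_{N=0}^{q_K-1}e^{-c\sum_kd_k(N)}\le\prod_{k=1}^K\sum_{j\in\mathbb Z}e^{-cg_{a_k}^-(j)}.
\end{equation}
Let $S$ be either of the two sums over $j$ belonging to a partial quotient $a$, and put $L=\sqrt{a/c}$. We apply the mean value theorem to each term of $S$, and use $1\le6|j|/a$ for the omitted terms. This gives
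\[ S-\sum_{j\in\mathbb Z}e^{-\kappa j^2/L^2}\ll\sum_{j\in\mathbb Z}\left(\frac{(c+1)|j|}a+\frac{c|j|^3}{a^2}\right)e^{-j^2/(5L^2)}\ll1, \]
since $c\ge0.01$ and $\sum_j|j|^me^{-j^2/(5L^2)}\ll L^{m+1}$ for $m\in\{1,3\}$ and all $L>0$. Hence $S=L\sqrt{\pi/\kappa}+O(1)$. The term $j=0$ shows that $S\ge1$, so that $S\gg L$ and
\[ \frac1c\log S=\frac1c\log\left(L\sqrt{\pi/\kappa}\right)+O\left(\frac1{cL}\right)=\frac1{2c}\log\frac{2a}{\sqrt3c}+O\left(\frac1{\sqrt{ca}}\right). \]
The claim follows from \eqref{sandwich} and Theorem \ref{mainthm}.
\end{proof}

\section{Proof of Theorem \ref{valuethm}}\label{sec_value}

\begin{proof}[Proof of Theorem \ref{valuethm}]
Take $N=N^*$ in \eqref{master}, and insert $\Delta_k(N^*)\ll1/a_{k+1}$ and $1/\alpha_k=a_{k+1}+O(1/a_{k+2})$.
\end{proof}

\end{document}
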